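\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rt}{\mathrm{t}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\Rn}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\spar}[1]{\mathbin{\|_{#1}}}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\en}{\mathit{en}}
\newcommand{\rf}{\mathit{ref}}
\newcommand{\CT}{\mathit{CT}}
\newcommand{\CFT}{\mathit{CFT}}
\newcommand{\FT}{\mathit{FT}}
\newcommand{\live}{\mathit{liveness}}
\newcommand{\pc}{\sqsubseteq^{c}_{FT}}
\newcommand{\pl}{\sqsubseteq^{\bot}_{FT}}
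\newcommand{\prc}{\sqsubseteq^{rc}_{FT}}
\newcommand{\prl}{\sqsubseteq^{r\bot}_{FT}}
\newcommand{\prs}{\sqsubseteq^{r*}_{FT}}
\newcommand{\hole}{[\,\cdot\,]}

\title{Complete Failure Trace Semantics\\ for a Process Algebra with Time-outs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a process algebra with time-outs, partial failure traces are known to give the coarsest preorder
that respects safety properties and is preserved by recursion-free contexts. This paper extends that
theorem to liveness and to recursion. Assuming justness, the coarsest precongruence respecting linear
time properties is rooted inclusion of complete failure traces, and the one for liveness is the same
inclusion modulo timelocks. Both are preserved by all contexts, including those with unguarded and
infinite recursion. The preorder for safety is even a full precongruence for recursion; the other two are not.
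\end{abstract}

\section{Motivation}

Van Glabbeek \cite{vG21} enriched the process algebra CCSP with a time-out action $\rt$, which can fire
only when a system has nothing else to do. His main theorem says that the rooted partial failure trace
preorder $\prs$ is the coarsest preorder that respects safety properties and is preserved by the
operators of the resulting language CCSP$_\rt$. The theorem covers neither liveness nor recursion, and
both are posed in \cite{vG21} as open problems. The present paper solves both.

\subsection{Liveness properties under justness}

Whether something good eventually happens depends on which runs count as complete. The criterion
proposed in \cite[Section~1.3]{vG21} is \emph{justness} \cite{GH19}: an enabled transition cannot stay
enabled forever without being taken or interfered with. It is suggested there that a semantics of
\emph{complete} failure traces should preserve liveness under this assumption.

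Without time-outs the corresponding question is answered in \cite{vG23a}, where the coarsest
precongruence for linear time properties under justness is identified as the fair failure preorder of
Vogler \cite{Vog02}. With time-outs, completeness criteria are set up in \cite{vG23b}, and several
bisimulation congruences are known \cite{vG23c,RG24a,RG24b}. These identify strongly bisimilar
processes, so they do not preserve liveness under justness (Example~\ref{ex:justness}). Combining them
with justness is listed as future work in \cite{RG24b}.

I define complete failure traces and show that their inclusion is the coarsest precongruence respecting
linear time properties. For liveness properties a somewhat coarser preorder results, which disregards
what a process does after it has had an opportunity to stop the passage of time. No assumption of
finite branching or absence of divergence is made.

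\subsection{Recursion}

There are two congruence properties for recursion \cite{vG17}. The \emph{lean} one allows a closed
process to be replaced inside a recursive context. The \emph{full} one allows the right-hand sides of
recursive equations to be replaced. Neither follows from the congruence property for the operators. A
recursive context can run infinitely many copies of its argument, and unguarded recursion does not yield
a least fixed point for failure traces. The following table summarises the results.
\begin{center}
\begin{tabular}{l|c|c|c}
properties & coarsest precongruence & lean & full\\\hline
safety & $\prs$ \cite{vG21} & yes (Theorem~\ref{thm:safety}) & yes (Theorem~\ref{thm:safety})\\
liveness & $\prl$ & yes (Corollary~\ref{cor:main}) & no (Theorem~\ref{thm:notfull})\\
linear time & $\prc$ & yes (Corollary~\ref{cor:main}) & no (Theorem~\ref{thm:notfull})
\end{tabular}
\end{center}

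\section{The process algebra CCSP$_\rt$}

The language is that of \cite{vG21}. Fix countably infinite sets $A$ of visible actions and $V$ of
variables, and let $Act=A\uplus\{\tau,\rt\}$. Expressions are generated by
\[E ::= 0 \mid \alpha.E \mid E+E \mid E\spar{S}E \mid \tau_I(E) \mid \Rn(E) \mid x \mid \rec{x|\RS}.\]
Here $\alpha\in Act$, $S,I\subseteq A$, and $\Rn\subseteq A\times A$ relates each action to finitely many
others. In the last clause $\RS=\{y=\RS_y\mid y\in V_\RS\}$ is a finite or infinite set of equations and
$x\in V_\RS\subseteq V$. Guardedness is not required. A \emph{process} is a closed expression. Its
transitions are given by Table~\ref{tab:sos}, where $\rec{E|\RS}$ is $E$ with $\rec{y|\RS}$ substituted for
each $y\in V_\RS$. I write $\alpha$ for $\alpha.0$, $\|$ for $\spar{\emptyset}$, and $D$ for the divergent
process $\rec{x|x=\tau.x}$. A countable sum $\sum_iE_i$ abbreviates $\rec{x_0|\{x_i=E_i+x_{i+1}\}_i}$.

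\begin{table}[ht]
\caption{Operational semantics; the symmetric rules for $+$ and $\spar{S}$ are omitted}\label{tab:sos}
\[\begin{array}{c}
\alpha.P\go{\alpha}P\qquad
\dfrac{P\go{\alpha}P'}{P+Q\go{\alpha}P'}\qquad
\dfrac{\rec{\RS_x|\RS}\go{\alpha}P'}{\rec{x|\RS}\go{\alpha}P'}\qquad
\dfrac{P\go{\alpha}P'}{\Rn(P)\go{\beta}\Rn(P')}\;
\left(\begin{array}{@{}c@{}}\scriptstyle(\alpha,\beta)\in\Rn\text{ or}\\[-3pt]\scriptstyle\alpha=\beta\in\{\tau,\rt\}\end{array}\right)\\[1.3em]
\dfrac{P\go{\alpha}P'}{P\spar{S}Q\go{\alpha}P'\spar{S}Q}\;(\alpha\notin S)\qquad
\dfrac{P\go{a}P'\quad Q\go{a}Q'}{P\spar{S}Q\go{a}P'\spar{S}Q'}\;(a\in S)\\[1.3em]
\dfrac{P\go{\alpha}P'}{\tau_I(P)\go{\alpha}\tau_I(P')}\;(\alpha\notin I)\qquad
\dfrac{P\go{a}P'}{\tau_I(P)\go{\tau}\tau_I(P')}\;(a\in I)
\end{array}\]
\end{table}

A \emph{context} $\C$ is a closed expression that may contain holes $\hole_i$ for $i\in\mathbb N$. Holes
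may occur any number of times, also inside recursive specifications. The process $\C[\vec P]$ results
from filling each $\hole_i$ with $P_i$.

\begin{definition}
A preorder $\sqsubseteq$ on processes is a (lean) \emph{precongruence} if $P_i\sqsubseteq Q_i$ for all $i$
implies $\C[\vec P]\sqsubseteq\C[\vec Q]$ for every context $\C$. For expressions, let $E\sqsubseteq F$ mean
that this relation holds under every closed substitution. A precongruence is \emph{full} if
$\rec{x|\RS}\sqsubseteq\rec{x|\RS'}$ whenever $\RS_y\sqsubseteq\RS'_y$ for all $y\in V_\RS=V_{\RS'}$.
\end{definition}

\subsection*{Events}

To speak of justness one must be able to recognise a transition in later states. For this I use a
presentation of Table~\ref{tab:sos} in the style of event structure semantics \cite{BC94}.

The \emph{tree} of a process is its syntax tree with all recursion unfolded: a node $\rec{x|\RS}$ has the
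single child $\rec{\RS_x|\RS}$. Different occurrences of a term are different nodes.

\begin{definition}
An \emph{event} is a finite subtree $e$, containing the root, whose nodes carry actions as follows. Each
leaf of $e$ is a prefix node $\alpha.E$ and carries $\alpha$. Each inner prefix node carries the action of its
child. At any other node the action follows from those of its children in $e$ by a rule of
Table~\ref{tab:sos}. The \emph{label} of $e$ is the action at the root.

The event $e$ is \emph{enabled} in a set $M$ of nodes if
\begin{enumerate}[(E1)]
\item no prefix node that is a leaf of $e$ lies in $M$,
\item each inner prefix node of $e$ lies in $M$, and
\item if $e$ contains one child of a choice node, then $M$ does not contain the other.
\end{enumerate}
A \emph{path} is a finite or infinite sequence of events, each enabled in the union of the earlier ones.
The unions of its finite initial parts are its \emph{states}, and the union of all its events is its
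\emph{limit}. The nodes in a state or limit are called \emph{touched}.
\end{definition}

Given a state $M$, erase the touched prefix, choice and recursion nodes, together with the untouched
branch of each touched choice. What remains is the tree of the process reached. The events enabled in
$M$ are the derivations of its transitions, with the erased nodes put back. So paths are the usual
sequences of derived transitions.

A process has countably many events, and each occurs at most once in a path. As events are finite, an
event is enabled in the limit of a path iff it is enabled in all states from some point on.

For a state or limit $M$, let $\en(M)\subseteq Act$ be the set of labels of the events enabled in $M$, and let
$\rf(M)=A\setminus\en(M)$. Call $M$ \emph{stable} if $\tau\notin\en(M)$. It \emph{refuses} $X\subseteq A$ if it is
stable and $X\subseteq\rf(M)$. It is \emph{idle} if it refuses $A$. Applied to a process, these notions refer
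to its initial state $\emptyset$. An action is \emph{fresh} for a process if it labels none of its events.

\section{Justness in the presence of time-outs}

Following \cite{vG10}, properties are evaluated in the neutral environment, which allows all visible
actions. Other environments are modelled by contexts. In the interpretation of \cite{vG21}, all
transitions are instantaneous, and a time-out fires only after the system has been waiting for a while.

\begin{definition}\label{df:complete}
An \emph{execution} is a path whose $\rt$-events all occur in idle states. It is \emph{Zeno} if it is infinite
but has only finitely many $\rt$-events. It is \emph{complete} if its limit $M$ is idle and, unless it is Zeno,
$\rt\notin\en(M)$. Its \emph{trace} is the sequence of its visible labels. $\CT(P)$ is the set of traces of
the complete executions of $P$.
\end{definition}

This is justness: no event remains enabled forever. The exception for Zeno executions is a modelling
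decision, which reflects that in such an execution time stops, so that a pending time-out never expires.
Without it $D\,\|\,\rt.g$ would have no complete execution and would satisfy every property. With it, the
case $X=A$ of the next lemma shows that every finite execution can be completed.

\begin{lemma}\label{lem:feasible}
Let $X\subseteq A$. Any finite path can be extended by events with labels in $X\cup\{\tau,\rt\}$, where the new
$\rt$-events occur in states refusing $X$, such that the limit refuses $X$. Moreover, the limit enables $\rt$
only if the extension is infinite and has finitely many $\rt$-events.
\end{lemma}
\begin{proof}
Enumerate the events. At each step take the first enabled event with label in $X\cup\{\tau\}$. If there is
none, take the first enabled $\rt$-event, and if there is none of those either, stop. Suppose $e$ is enabled
from some point on. If its label is in $X\cup\{\tau\}$, the procedure never stops and from then on only takes
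events preceding $e$, which is impossible. If its label is $\rt$, the procedure never stops and from then on
only takes $\rt$-events preceding $e$.
\end{proof}

As in \cite{vG10}, a \emph{linear time property} is a set $L\subseteq A^*\cup A^\omega$, satisfied by $P$ if
$\CT(P)\subseteq L$. A \emph{liveness property} is given by a set $G\subseteq A^*$, and is satisfied by $P$ if each
element of $\CT(P)$ has a prefix in $G$. The \emph{canonical} one, $\live(g)$, says that each element of $\CT(P)$
contains the action $g$. A preorder \emph{respects} a property if, whenever $P\sqsubseteq Q$ and $P$ satisfies
it, so does $Q$.

\begin{example}\label{ex:justness}
Let $U=\rec{x|x=\rt.x}$. The processes $P=U\,\|\,\rt.g$ and
$Q=\rec{x|\{x=\rt.x+\rt.y,\ y=\rt.y+g.U\}}$ are strongly bisimilar, so they have the same rooted partial
failure traces. Yet $\CT(P)=\{g\}$ and $\CT(Q)=\{\varepsilon,g\}$. In $P$ the time-outs of $U$ do not interfere
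with that of $\rt.g$, whereas in $Q$ they do. So only $P$ satisfies $\live(g)$.
\end{example}

\section{Complete failure trace semantics of CCSP$_\rt$}

Observations are sequences of \emph{letters} of three kinds. An action $a\in A$ records its occurrence. A set
$X\subseteq A$ records that the system is seen to wait while the environment allows $X$. The letter $X^\bot$,
which can only come last, records that time stops while the environment allows $X$.

\begin{definition}\label{df:realise}
An \emph{$X$-wait} is a stretch of a path that consists of $\tau$-events and finitely many $\rt$-events, each of
the latter occurring in a state that refuses $X$. A path \emph{realises} a sequence of letters
$\sigma=\sigma_1\sigma_2\cdots$ if it is a concatenation of \emph{segments}, one for each letter, such that the
segment of $\sigma_i$ is
\begin{itemize}
\item for $\sigma_i=X$: a finite, possibly empty, $X$-wait ending in a state that refuses $X$;
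\item for $\sigma_i=X^\bot$: an infinite $X$-wait whose limit refuses $X$;
\item for $\sigma_i=a$ with $\sigma_{i-1}=X\ni a$: a finite $X$-wait followed by an $a$-event;
\item for any other $\sigma_i=a$: finitely many $\tau$-events followed by an $a$-event.
\end{itemize}
\end{definition}

A finite sequence $\sigma$ of actions and sets is realised by a path of $P$ iff $\sigma\top$ is a partial failure
trace of $P$ in the sense of \cite{vG21}. The definition above merely groups the applications of the rules
given there by the letter they produce.

\begin{definition}\label{df:cft}
The set $\CFT(P)$ of \emph{complete failure traces} of $P$ consists of
\begin{enumerate}[(a)]
\item the infinite sequences with infinitely many sets that are realised by a path of $P$ whose limit does not
  enable $\rt$;
\item the pairs $(\sigma,Z)$, with $\sigma$ an infinite sequence with finitely many sets and $Z\subseteq A$, such
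  that $\sigma$ is realised by a path of $P$ whose limit refuses $Z$;
\item the finite sequences $\sigma X^\bot$ realised by a path of $P$; these are its \emph{timelocks}.
\end{enumerate}
$\CFT^{\rt}(P)$ consists of those that have such a realisation whose first segment begins with a $\rt$-event.
\end{definition}

Clause (b) is modelled on the fair failures of \cite{Vog02,vG23a}. If every infinite path of $P$ contains
infinitely many time-outs, only clause (a) applies. In Example~\ref{ex:justness}, the sequence
$\{g\}\{g\}\cdots$ is a complete failure trace of $Q$ but not of $P$.

\begin{lemma}\label{lem:extend}
Each realisation of a finite sequence $\sigma$ of actions and sets extends to one of a complete failure trace
$\sigma\emptyset\emptyset\cdots$ or $\sigma\emptyset^\bot$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:feasible} with $X=\emptyset$. If the extension is infinite with finitely many $\rt$-events, it
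is a segment for $\emptyset^\bot$. Otherwise cut it before each $\rt$-event, and add empty segments if it is finite.
\end{proof}

Once time can stop, no liveness property that depends on a later time-out can be guaranteed. This leads to
a closure operation like the one that CSP applies after a divergence \cite{Ros97}. For a set $F$ of complete
failure traces, its \emph{flooding} $F_\bot$ is $F$ together with all objects of the shapes (a)--(c) that begin with
$\sigma X$ for some $\sigma X^\bot\in F$.

\begin{definition}
Write $P\pc Q$ if $\CFT(P)\supseteq\CFT(Q)$, and $P\pl Q$ if $\CFT(P)_\bot\supseteq\CFT(Q)$.
\end{definition}

By Lemma~\ref{lem:extend}, $\pc$ refines the partial failure trace preorder of \cite{vG21}. It is strictly finer than
$\pl$, because $D\pl\rt.a$ while $D\not\pc\rt.a$.

\subsection*{Rooted complete failure trace semantics}

The choice operator requires a root condition. Recording stability and initial time-outs follows \cite{vG21}.
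Case (iii) below has no counterpart there; it yields for instance $D\prl 0$.

\begin{definition}\label{df:rooted}
Write $P\prc Q$ if $P\pc Q$ and either both processes are unstable, or both are stable and
$\CFT^\rt(P)\supseteq\CFT^\rt(Q)$. Write $P\prl Q$ if $P\pl Q$ and
\begin{enumerate}[(i)]
\item both processes are unstable, or
\item both are stable and $\CFT^\rt(P)_\bot\supseteq\CFT^\rt(Q)$, or
\item $Q$ is stable, $P$ is unstable, and $\rf(Q)^\bot\in\CFT(P)$.
\end{enumerate}
\end{definition}

If $P$ has no timelocks, then $P\prl Q$ and $P\prc Q$ are equivalent.

\begin{lemma}\label{lem:root}
Let $f$ be fresh for $P$ and $Q$. If $P\pc Q$ and $P+f\pc Q+f$, then $P\prc Q$. Likewise, if $P\pl Q$ and
$P+f\pl Q+f$, then $P\prl Q$.
\end{lemma}
\begin{proof}
I prove the second statement. For the first, omit the alternatives that arise from flooding.

Suppose $Q$ is unstable. Let $Q+f$ perform a $\tau$-event and continue as in Lemma~\ref{lem:feasible} with
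$X=\emptyset$. This gives a complete failure trace $\{f\}\{f\}\cdots$ or $\{f\}^\bot$. If $P$ were stable, no path of $P+f$
could realise $\{f\}$ or $\{f\}^\bot$ as its first letter. So (i) holds.

Suppose $Q$ is stable and $P$ is not, and let $X=\rf(Q)\setminus\{f\}$. Then $Xf\emptyset\emptyset\cdots\in\CFT(Q+f)$.
The process $P+f$ does not realise $Xf$, since its first segment must begin with a $\tau$-event, which disables $f$.
So $X^\bot\in\CFT(P+f)$. The realising path is one of $P$, and $f$ is fresh, so (iii) holds.

Suppose both are stable, and let $\sigma\in\CFT^\rt(Q)$. As $f$ is fresh, we may assume that it occurs in no set of
$\sigma$. If $\sigma=X^\bot$, then $\sigma\in\CFT(P)$, and its realisation begins with a $\rt$-event because $P$ is stable.
Otherwise $\sigma$ begins with a set $X$. Let $\sigma'$ be $\sigma$ with $X^+=X\cup\{f\}$ inserted after this first letter.
Then $\sigma'\in\CFT(Q+f)$, so $\CFT(P+f)$ contains $\sigma'$ or a timelock that floods $\sigma'$.

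If that timelock is $X^\bot$, it lies in $\CFT^\rt(P)$ and floods $\sigma$. In all other cases the realised sequence
begins with $XX^+$ or $X(X^+)^\bot$. Its first segment is not empty, since $P+f$ is stable and does not refuse $X^+$.
So it begins with a $\rt$-event of $P$. Merging the first two segments shows that $\CFT^\rt(P)$ contains $\sigma$ or a
timelock that floods $\sigma$. Thus (ii) holds.
\end{proof}

\section{Congruence properties}

The central step is that a complete execution of a context survives the simultaneous replacement of all
copies of its arguments. That the preorders are precongruences will follow in the next section.

\begin{theorem}\label{thm:replace}
Let $\C$ be any context.
\begin{enumerate}[(1)]
\item If $P_i\prc Q_i$ for all $i$, then $\CT(\C[\vec P])\supseteq\CT(\C[\vec Q])$.
\item If $P_i\prl Q_i$ for all $i$, then each element of $\CT(\C[\vec Q])$ has a prefix in $\CT(\C[\vec P])$.
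\end{enumerate}
\end{theorem}

The proof is in the appendix. From an execution of $\C[\vec Q]$ it extracts one complete failure trace for each copy
of an argument, realises these traces by the $P_i$, and weaves the realisations together.

For many contexts the root condition is not needed. The tree of a context is defined like that of a process, and
its leaves that are holes are called \emph{slots}. The \emph{guard} of a slot is the nearest prefix node above it, if
there is one. A context is \emph{tame} if
\begin{itemize}
\item there is a prefix node between each choice node and each slot below it, and
\item only finitely many slots have the same guard, and only finitely many have none.
\end{itemize}
The \emph{static} contexts are tame. These are built from one hole by $\tau_I$, $\Rn$ and parallel composition with
processes. The recursion-free contexts with guarded sums used in \cite{vG21} are tame as well.

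\begin{corollary}\label{cor:tame}
For tame $\C$, Theorem~\ref{thm:replace} holds with $\pc$ and $\pl$ in place of $\prc$ and $\prl$.
\end{corollary}
\begin{proof}
Since $\CFT(\tau.P)=\CFT(P)$, the relation $P\pc Q$ implies $\tau.P\prc\tau.Q$, and $P\pl Q$ implies $\tau.P\prl\tau.Q$. So
it suffices to show that prefixing all arguments of $\C$ with $\tau$ does not change $\CT$.

The new $\tau$-event of a slot becomes enabled when its guard is touched, or initially if it has none. By tameness it
resolves no choice and no other event disables it. So in a complete execution it occurs, and it does so before the
next $\rt$-event. Deleting these events gives a complete execution without the prefixes. Conversely, they can be
inserted as soon as they are enabled. Only finitely many become enabled at each step, so neither operation affects
whether an execution is Zeno.
\end{proof}

The next example shows that the finiteness condition cannot be dropped.

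\begin{example}
One has $\CFT(0)=\CFT(\tau.0)$. Let $\C=\rec{x|x=\hole\,\|\,x}\,\|\,\rt.g$. Then $\CT(\C[0])=\{g\}$, whereas
$\CT(\C[\tau.0])=\{\varepsilon\}$.
\end{example}

\section{The coarsest precongruences respecting liveness and linear time properties}

I now build a test for each complete failure trace, adapting the tests for partial failure traces in \cite{vG21}. Fix two
actions $c$ and $g$, and let $B=A\setminus\{c,g\}$. The action $c$ counts the letters observed so far, and $g$ signals a
deviation. For $X\subseteq B$ let $O_X=\sum_{b\in X}b.g$. Given $\sigma$ of one of the shapes (a)--(c), involving only actions
from $B$, define processes $T_1,T_2,\dots$ by
\[T_i=\begin{cases}
O_X+\rt.c.T_{i+1} & \text{if }\sigma_i=X,\\
O_X+\rt.g & \text{if }\sigma_i=X^\bot,\\
a.c.T_{i+1}+O_X+\rt.g & \text{if }\sigma_i=a\text{ and }\sigma_{i-1}=X\ni a,\\
a.c.T_{i+1}+\tau.g & \text{for any other }\sigma_i=a.
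\end{cases}\]
For a pair with second component $Z$, fix $k\ge2$ such that all letters from $\sigma_{k-1}$ onwards are actions, and put the
right-hand side of $T_k$ in parallel with $O_Z$, using $\|$. Let $\T_\sigma$ be the static context $\tau_B(T_1\spar{B}\hole)$.
Let $w_\sigma=c^{n-1}$ if $\sigma$ has shape (c) and length $n$, and $w_\sigma=c^\omega$ otherwise.

\begin{theorem}\label{thm:test}
If $c$ and $g$ are fresh for $P$, then
\begin{enumerate}[(1)]
\item $w_\sigma\in\CT(\T_\sigma[P])$ iff $\sigma\in\CFT(P)$, and
\item $\T_\sigma[P]$ violates $\live(g)$ iff $\sigma\in\CFT(P)_\bot$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider a complete execution without $g$. The test never takes a summand leading to $g$ and never stops just before a
$c$, as either would leave a visible event enabled in the limit. So it either passes through all $T_i$, giving the trace
$c^\omega$, or stays forever in some $T_i$, giving the trace $c^{i-1}$.

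Just before a $c$, and in a $T_i$ of the fourth kind, the system is not idle. In a $T_i$ of the first three kinds it is idle
exactly when $P$ refuses $X$. Hence the events of $P$ up to the moment the test leaves $T_i$, counted from the moment it left
$T_{i-1}$, form a segment for $\sigma_i$.

Suppose the test passes through all $T_i$. Then $P$ realises $\sigma$, and in the limit no summand of any $T_i$ is available.
For shape (a) the execution has infinitely many $\rt$-events, and completeness says that the limit of $P$ enables neither
$\tau$ nor $\rt$. For shape (b) the execution is Zeno and $O_Z$ is still available, so completeness says that the limit of $P$
refuses $Z$. In both cases $\sigma\in\CFT(P)$.

Suppose the test stays in $T_i$. Then $T_i$ is not of the fourth kind, since its $\tau$-event would remain enabled. So its
$\rt$-event remains enabled, and the execution must be Zeno with an idle limit. Thus $P$ performs an infinite $X$-wait whose
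limit refuses $X$, and $\sigma_1\cdots\sigma_{i-1}X^\bot\in\CFT(P)$. For the second kind this timelock is $\sigma$. For the first
kind it floods $\sigma$. For the third kind, merging the last two segments gives the timelock $\sigma_1\cdots\sigma_{i-2}X^\bot$,
which floods $\sigma$. This proves ``only if'' in (1) and (2).

Conversely, take a realisation of $\sigma$, and after each finite segment let the test move on and perform $c$. By the same
analysis this is a complete execution with trace $w_\sigma$. A realisation of a timelock $\sigma_1\cdots\sigma_{i-1}X^\bot$ with
$\sigma_i=X$ likewise yields a complete execution that stays in $T_i$.
\end{proof}

\begin{theorem}\label{thm:main}
For all processes $P$ and $Q$:
\begin{enumerate}[(1)]
\item $P\prc Q$ iff $\CT(\C[P])\supseteq\CT(\C[Q])$ for all contexts $\C$.
\item $P\prl Q$ iff, for all contexts $\C$, if $\C[P]$ satisfies $\live(g)$ then so does $\C[Q]$.
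\end{enumerate}
The same holds for $\pc$ and $\pl$ when $\C$ ranges over the tame contexts, or just over the static ones.
\end{theorem}
\begin{proof}
``Only if'' follows from Theorem~\ref{thm:replace} and Corollary~\ref{cor:tame}.

For ``if'', choose a third action $f$ and an injective renaming $h$ from $A$ into $A\setminus\{c,f,g\}$. The paths of $h(P)$ are those
of $P$, relabelled. Adding fresh actions to the sets in a trace, or removing them, does not affect its realisations. So each of the
four relations holds between $P$ and $Q$ iff it holds between $h(P)$ and $h(Q)$. As $h$ can be made part of a static context, we may
assume that $c$, $f$ and $g$ are fresh for $P$ and $Q$.

If $P\not\pc Q$, take $\sigma\in\CFT(Q)\setminus\CFT(P)$, with $c$ and $g$ removed from its sets. By Theorem~\ref{thm:test}, $w_\sigma$ lies
in $\CT(\T_\sigma[Q])$ but not in $\CT(\T_\sigma[P])$. If $P\not\pl Q$, take $\sigma\in\CFT(Q)\setminus\CFT(P)_\bot$ in the same way. Then
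$\T_\sigma[P]$ satisfies $\live(g)$ and $\T_\sigma[Q]$ does not. This settles the unrooted relations.

If a rooted relation fails, then by Lemma~\ref{lem:root} its unrooted version fails for $P$ and $Q$, or for $P+f$ and $Q+f$. So a
context $\T_\sigma$ or $\T_\sigma[\hole+f]$ separates $P$ and $Q$.
\end{proof}

\begin{corollary}\label{cor:main}
The relation $\prc$ is the coarsest precongruence for CCSP$_\rt$ that respects all linear time properties. The relation $\prl$ is
the coarsest one that respects all liveness properties, and also the coarsest one that respects $\live(g)$. The same holds for
$\pc$ and $\pl$ with respect to tame contexts.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} the four relations are preorders. Let $P_i\prc Q_i$ for all $i$. For any contexts $\C$ and $\C'$,
Theorem~\ref{thm:replace} applies to the composite $\C'[\C]$, so $\C[\vec P]\prc\C[\vec Q]$ by Theorem~\ref{thm:main}. The same
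argument works for $\prl$. It also works for the unrooted relations, because $\C'[\C]$ is tame if $\C'$ is static and $\C$ is tame.

Taking the trivial context in Theorem~\ref{thm:replace} and Corollary~\ref{cor:tame} shows that the stated properties are respected.
Conversely, a precongruence that respects them satisfies the corresponding right-hand side in Theorem~\ref{thm:main}. For (1),
use the linear time property $L=\CT(\C[P])$.
\end{proof}

\section{Full precongruence for recursion}

\subsection*{Partial failure traces}

In \cite{vG21}, $P\prs Q$ is defined by $\FT^{r*}(P)\supseteq\FT^{r*}(Q)$, where $\FT^{r*}(P)$ consists of
\begin{itemize}
\item the partial failure traces $\sigma\top$ of $P$;
\item the sequences $\rt X\sigma\top$ such that $P$ refuses $X$ and has a $\rt$-transition to a process with the partial failure
  trace $X\sigma\top$;
\item a flag \textsc{stab} if $P$ is stable, and a flag \textsc{poststab} if $P$ is unstable and has the partial failure trace
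  $\emptyset\top$.
\end{itemize}
Each element is thus witnessed by a finite path together with the sets $\en(M)\setminus\{\rt\}$ of its states $M$. I use two results
from \cite[Sections~7 and~8]{vG21}. First, prefixing, $+$, $\spar{S}$, $\tau_I$ and $\Rn$ are monotone with respect to $\prs$. Second,
$\prs$ is the coarsest preorder with this property that respects safety properties, where a safety property forbids a given set of
partial failure traces.

In this subsection $\sqsubseteq$ stands for $\prs$, extended pointwise to vectors. For a vector $\vec R$ of processes indexed by
$V_\RS$, let $\RS(\vec R)$ be the vector obtained by substituting $\vec R$ in the right-hand sides of $\RS$.

\begin{lemma}\label{lem:fix}
Let $V_\RS=V_{\RS'}$, and let $\RS$ and $\RS'$ have no other free variables. If $\vec R\sqsubseteq\vec R'$ always implies
$\RS(\vec R)\sqsubseteq\RS'(\vec R')$, then $\rec{x|\RS}\sqsubseteq\rec{x|\RS'}$ for all $x\in V_\RS$.
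\end{lemma}
\begin{proof}
Let $P_x=\rec{x|\RS}$ and $Q_x=\rec{x|\RS'}$. Up to recursion nodes, the tree of $\RS^n(\vec R)_x$ is that of $P_x$, with the
$(n{+}1)$st call $\rec{y|\RS}$ on each branch replaced by $R_y$. This gives two facts, which also hold for $\RS'$ and $Q_x$.
\begin{enumerate}[(A)]
\item A finite path of $P_x$ is a path of $\RS^n(\vec R)_x$ for all large $n$, as it does not reach the replaced nodes. If
  $\en(R_y)\setminus\{\rt\}=\en(P_y)\setminus\{\rt\}$ for all $y$, then corresponding states enable the same actions other than $\rt$.
\item Each path of $\RS^n(\vec 0)_x$ is a path of $P_x$.
\end{enumerate}
In particular $\en(P_x)=\bigcup_n\en(\RS^n(\vec0)_x)$, and likewise for $Q_x$. By induction on $n$ one has
$\RS^n(\vec0)\sqsubseteq\RS'^n(\vec0)$.

The vector $\vec 0$ is not a suitable starting point for approximating $\vec Q$, since it refuses too much. Instead let
\[R_x=\sum_{\alpha\in\en(Q_x)\setminus\{\rt\}}\alpha.D .\]
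I claim that $P_x\sqsubseteq R_x$. For visible $a\in\en(Q_x)$, some $\RS'^n(\vec0)_x$ has the partial failure trace $a\top$. Hence so has
$\RS^n(\vec0)_x$, and by (B) so has $P_x$. If $Q_x$ is unstable, then $\FT^{r*}(R_x)$ consists of just these traces and $\top$.

If $Q_x$ is stable, then so is each $\RS'^n(\vec0)_x$, and by the flag \textsc{stab} so is each $\RS^n(\vec0)_x$. These two processes
then enable the same visible actions, as one sees from the traces $a\top$ and $\{a\}\top$. So $P_x$ is stable and $\rf(P_x)=\rf(Q_x)$.
Now $\FT^{r*}(R_x)$ consists of \textsc{stab} and the traces $X_1\cdots X_k\top$ and $X_1\cdots X_ka\top$ with $k\ge0$,
$X_j\subseteq\rf(Q_x)$ and $a\in\en(Q_x)\cap A$. All of these are in $\FT^{r*}(P_x)$, which proves the claim.

As $P_x$ and $\RS(\vec P)_x$ have the same transitions, induction on $n$ gives $\vec P\sqsubseteq\RS'^n(\vec R)$ for all $n$. By (A), each
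element of $\FT^{r*}(Q_x)$ belongs to some $\FT^{r*}(\RS'^n(\vec R)_x)$, and hence to $\FT^{r*}(P_x)$.
\end{proof}

\begin{theorem}\label{thm:safety}
The preorder $\prs$ is a full precongruence for CCSP$_\rt$. Hence it is the coarsest precongruence, lean or full, that respects
safety properties.
\end{theorem}
\begin{proof}
Treat holes as free variables. Call $E$ \emph{monotone} if $E[\rho]\sqsubseteq E[\nu]$ for all closed substitutions $\rho\sqsubseteq\nu$.
Every expression is monotone, by structural induction. For the operators this is the result cited above. For $\rec{x|\RS}$, apply
$\rho$ and $\nu$ to the free variables outside $V_\RS$. Since the $\RS_y$ are monotone, the two resulting specifications satisfy the
hypothesis of Lemma~\ref{lem:fix}. So $\sqsubseteq$ is a precongruence.

Now let $\RS_y\sqsubseteq\RS'_y$ for all $y$, and fix a closed substitution for the variables outside $V_\RS$. If
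$\vec R\sqsubseteq\vec R'$, then $\RS(\vec R)\sqsubseteq\RS'(\vec R)\sqsubseteq\RS'(\vec R')$. So Lemma~\ref{lem:fix} applies again.
\end{proof}

\subsection*{Complete failure traces}

Corollary~\ref{cor:main} cannot be strengthened in the same way. The counterexample adapts one that Levy \cite{Le08} gave for
infinite trace semantics. A failure of the full precongruence property for must testing appears in \cite{vG19}.

\begin{theorem}\label{thm:notfull}
Neither $\prc$ nor $\prl$ is a full precongruence, even for guarded recursion.
\end{theorem}
\begin{proof}
Let $a\neq g$, and put
\[H=(x\spar{A}\rec{y|y=a.y})\,\|\,D,\qquad K=\rec{z_0|\{z_n=\tau.a^n.D+\tau.z_{n+1}\}_{n}},\]
where $a^n.D$ has $n$ prefixes $a$. Let $E=\tau.H+K$ and $F=E+a.H$.

Substitute any process for $x$. No state of $H$ is stable, so each complete failure trace of $H$ has the form $a^nZ^\bot$ or
$(a^\omega,Z)$. Prefixing $a$ to the former gives a complete failure trace of $K$. Prefixing $a$ to the latter leaves it unchanged, so
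it is one of $\tau.H$. Thus $\CFT(E)=\CFT(F)$. Both are unstable, so $E\prc F$ and $E\prl F$.

Now take $\C=\tau_{\{a\}}(\rec{y|y=a.y+\tau.g}\spar{\{a\}}\hole)$. A path of $\rec{x|x=E}$ enters at most one copy of $K$, and each of
its $a$-events needs an $a$ from that copy. So it has finitely many $a$-events. In a complete execution of $\C[\rec{x|x=E}]$ the test
must therefore take its $\tau$-event and perform $g$.

On the other hand, $\rec{x|x=F}$ can take the summand $a.H$ at every level, while running each copy of $D$ infinitely often. This gives
a complete execution of $\C[\rec{x|x=F}]$ without $g$. By Theorem~\ref{thm:replace}, neither preorder relates $\rec{x|x=E}$ to $\rec{x|x=F}$.
\end{proof}

\section{Conclusion}

The full abstraction theorem of \cite{vG21} has been extended from safety properties to liveness and linear time properties under
justness, and from recursion-free contexts to arbitrary ones. The resulting preorders compare complete failure traces, with or without
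flooding after timelocks. They coincide when the specification has no timelocks. For each of the three classes of properties it has
been determined whether the coarsest precongruence is full.

The results on liveness and linear time properties are relative to Definition~\ref{df:complete}. I have not treated the weaker
assumption of progress, under which a component that keeps timing out may starve the time-outs of another. The third problem posed
in \cite{vG21}, that of complete axiomatisations, also remains open. Theorem~\ref{thm:safety} justifies rewriting under recursion in an
axiomatisation of $\prs$, while Theorem~\ref{thm:notfull} shows that this is unsound for the other two preorders.

\appendix
\section{Proofs of congruence properties}

This appendix proves Theorem~\ref{thm:replace}. Fix a complete execution $\xi$ of $\C[\vec Q]$, with limit $M_\infty$. Write $P_v$ and $Q_v$
for the processes that fill the slot $v$. The tree of $\C[\vec Q]$ is that of $\C$ with a copy of the tree of $Q_v$ attached below each slot
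$v$; the slot itself is treated like a recursion node. The same goes for $\C[\vec P]$. For a set $M$ of nodes, $M^v$ is its part below $v$.

The \emph{frame} of an event is its restriction to the tree of $\C$. A frame is \emph{open} in $M$ if it satisfies (E1)--(E3). An event
amounts to a frame together with, for each slot $v$ in it, an event below $v$ with the matching label. It is enabled in $M$ iff the frame is
open in $M$ and each of these events is enabled in its $M^v$.

Let $b_v$ be the branch from the root to $v$; it is \emph{open} if it satisfies (E2) and (E3). Touched slots, and slots in open frames, have
open branches. An event that carries $\tau$ or $\rt$ at a slot $v$ has frame $b_v$ and has that same label, since these actions are never
synchronised or renamed. Such an event is \emph{local} to $v$. All other events are \emph{global}. In particular, if $M$ is idle and $b_v$ is
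open in $M$, then $M^v$ refuses $\rf(M^v)$. A set of slots is \emph{compatible} if their branches do not contain both children of any choice node.

Let $M$ be a state or limit of $\C[\vec Q]$, and $N$ one of $\C[\vec P]$. Say that $N$ \emph{covers} $M$ if $N$ contains all nodes of $\C$ that
lie in $M$, and both contain the same prefix nodes of $\C$. Then each frame or branch that is open in $N$ is open in $M$.

\begin{lemma}\label{lem:compare}
Let $M$ and $M'$ be idle, and equal below all slots but at most one. Let $N$ cover both. If $N^v$ refuses $\rf(M^v)\cap\rf(M'^v)$ for each $v$
with $b_v$ open in $N$, then $N$ is idle.
\end{lemma}
\begin{proof}
Suppose $N$ enables an event with a label other than $\rt$. Its frame is open in $M$ and in $M'$. At each of its slots $v$ it carries a visible
action from $\en(M^v)\cup\en(M'^v)$. These two sets differ for at most one $v$. So the same frame yields an event enabled in $M$ or in $M'$, a
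contradiction.
\end{proof}

The lemma is used with $M'=M$ unless two states are named.

Insert a \emph{pause} into $\xi$ before each $\rt$-event, and infinitely many pauses at the end if $\xi$ is finite. The events and pauses are the
\emph{positions} of $\xi$. The state at each pause is idle, and $\xi$ is Zeno iff it has finitely many pauses.

\begin{lemma}\label{lem:burst}
Let $e$ be a $\rt$-event of $\xi$ that is local to $v$ and occurs in the state $M$. The maximal sequence of $\tau$-events local to $v$ that directly
follows $e$ is
\begin{enumerate}[(i)]
\item finite and followed by a pause, or
\item finite and followed by a global event that carries an action from $\rf(M^v)$ at $v$, or
\item infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose it is followed by an event $e'$. Then $e'$ is not labelled $\rt$, so by maximality it is not local to $v$. Since $M$, no new prefix node of
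$\C$ has been touched, and nothing has changed below the other slots. So the frame of $e'$ is open in $M$, and its parts below the other slots are
enabled in $M$. As $M$ is idle, the frame must contain $v$ and carry there an action outside $\en(M^v)$.
\end{proof}

Let $M_e$ be the state at that pause in case (i), $M$ in case (ii), and $M_\infty$ in case (iii). Put $X_e=\rf(M^v)\cap\rf(M_e^v)$. Both $M$ and
$M_e$ are idle, and they agree outside $b_v$ and the copy below $v$.

\begin{proof}[Proof of Theorem~\ref{thm:replace}(1)]
I construct a complete execution $\eta$ of $\C[\vec P]$ whose global events have the same frames as those of $\xi$, in the same order. Local events
are invisible, so $\eta$ then has the same trace as $\xi$.

\medskip\noindent\emph{Step 1: starting the slots.}
A slot touched by $\xi$ \emph{starts} at the first event that touches it. Some other slots must be started too, because $P_v$ may have a time-out
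that $Q_v$ lacks. If $\xi$ is not Zeno, consider the slots $v$ that are untouched in $M_\infty$, have $b_v$ open in $M_\infty$, and satisfy
$\rt\in\en(P_v)$. Let $W$ be a maximal compatible set of such slots. Its members start at distinct pauses, each after all prefix nodes on its branch
have been touched. If $\xi$ is Zeno, let $W=\emptyset$. At any position only finitely many slots have started.

\medskip\noindent\emph{Step 2: a trace for each slot.}
The positions of $\xi$ give letters to the slots.
\begin{itemize}
\item A pause with state $M$ gives $\rf(M^v)$ to each slot $v$ that starts there or has started earlier.
\item A $\rt$-event $e$ local to $v$ gives $X_e$ to $v$, or $X_e^\bot$ in case (iii) of Lemma~\ref{lem:burst}.
\item A global event gives to each slot in its frame the action it carries there.
\end{itemize}
Let $\sigma_v$ be the sequence received by a slot $v$ that starts. If $\xi$ is Zeno, put $Z_v=\rf(M_\infty^v)$ and adjust $\sigma_v$ as follows. If it is
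infinite, pair it with $Z_v$. If it is finite and does not end in a letter $X_e^\bot$, append a \emph{closing letter}. This is $Z_v$ if $\xi$ touches $v$
finitely often, and $Z_v^\bot$ otherwise.

The part $\xi_v$ of $\xi$ below $v$ is a path of $Q_v$ that realises $\sigma_v$. In cases (i) and (iii), the event $e$ and the following $\tau$-events form
the segment of the letter given by $e$. In case (ii) that segment is empty, and these events belong to the segment of the next letter, which is an action
in $X_e$. No other segment contains a $\rt$-event.

Case (ii) is also the only way in which an action in $\sigma_v$ can directly follow a set containing it. Indeed, in case (i) the letter $X_e$ is followed by a
set. And if an action directly follows the letter $\rf(M^v)$ of a pause, then $v$ has not moved since that pause, so the action is in $\en(M^v)$.

The branch $b_v$ is open in $M_\infty$. So $M_\infty^v$ is stable, and it does not enable $\rt$ unless $\xi$ is Zeno. Hence $\sigma_v\in\CFT(Q_v)$, except that a
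sequence with closing letter $Z_v$ must first be extended by Lemma~\ref{lem:extend}. Since $P_v\prc Q_v$, there is a path $\eta_v$ of $P_v$ that realises
$\sigma_v$ and meets the condition on limits in Definition~\ref{df:cft}, where that applies. Choose it so that its first segment begins with a $\rt$-event if
that of $\xi_v$ does.

The \emph{prelude} of a segment is its maximal initial stretch of $\tau$-events. For a letter $X$ or $X^\bot$, the state or limit reached by the prelude refuses $X$.

\medskip\noindent\emph{Step 3: the construction of $\eta$.}
Go through the positions of $\xi$ in order. At each position the slots run the segments of the $\eta_v$ for the letters given there.
\begin{itemize}
\item At a pause, all started slots first run their preludes. Then, one after another, they run the rest of their segments.
\item At a $\rt$-event local to $v$, the slot $v$ runs its segment.
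\item At a global event, the slots in its frame run their segments except for the last events. If the event arises from case (ii) for $v$, then $v$ goes
  first. Then the frame is performed jointly with these last events.
\item At a local $\tau$-event nothing happens.
\end{itemize}
If $\xi$ is Zeno, only finitely many positions produce $\rt$-events. After these, the preludes of the closing segments are run as well. Each is begun once its
slot has started and has run its earlier segments. They are interleaved fairly, one event at a time, with each other and with the remaining positions. In case
(iii) a single position produces infinitely many events. Nothing then remains to be done, as all other started slots are stable since the last pause.

The sequence $\eta$ is a path. A prefix node of $\C$ is first touched as a leaf of a global event, so this happens at the same position in $\eta$ as in $\xi$. This
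gives (E1) and (E2) for all frames used. These frames lie within $M_\infty$ and the branches of $W$, which together never contain both children of a choice node.
This gives (E3).

\medskip\noindent\emph{Step 4: $\eta$ is an execution.}
Consider a pause with state $M$, after the preludes have been run. I claim that the current state $N$ of $\eta$ covers $M$. The same global frames have been
performed in $\xi$ and $\eta$. So it suffices to show that a slot $v$ that $\xi$ has so far touched only by local events is touched in $N$. If the first event of
$\xi_v$ is labelled $\tau$, then $Q_v$ is unstable, hence so is $P_v$. But $N^v$ is stable, so $v$ has moved. If that event is labelled $\rt$, it begins the first
segment of $\xi_v$. So the first segment of $\eta_v$, which has been run, is not empty.

Next let $v$ be a slot that has not started and has $b_v$ open in $N$. Then $b_v$ is open in $M$, so $Q_v$ is stable, and hence so is $P_v$. By
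Lemma~\ref{lem:extend}, $\rf(Q_v)$ begins a complete failure trace of $Q_v$, and thus of $P_v$. Being stable, $P_v$ therefore refuses $\rf(Q_v)$.

A started slot $v$ refuses $\rf(M^v)$ after its prelude, before each $\rt$-event of its segment, and at the end of that segment. So by Lemma~\ref{lem:compare}, every
$\rt$-event performed during the pause occurs in an idle state, and the state at the end of the pause is idle.

Suppose the pause is followed by a $\rt$-event $e$. If $e$ is global, it is thus performed in an idle state. If it is local to $v$, then $v$ next runs an $X_e$-wait
while no other slot moves. In case (ii) this wait extends into the following segment. As $v$ is stable at the end of the pause, the first event of the wait, if any,
is a $\rt$-event, and it occurs in an idle state. It touches $b_v$, so from then on the state covers both $M$ and $M_e$. By Lemma~\ref{lem:compare} for $M$ and $M_e$,
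all further $\rt$-events of the wait occur in idle states. By Step~2, $\eta$ has no other $\rt$-events.

\medskip\noindent\emph{Step 5: completeness.}
Let $N_\infty$ be the limit of $\eta$. First suppose $\xi$ is not Zeno, so that $\en(M_\infty)=\emptyset$. By Step~4, $N_\infty$ covers $M_\infty$. An event enabled in
$N_\infty$ is enabled at the end of all late pauses, so it is labelled $\rt$. It is not global, for then it would contain no slot and be enabled in $M_\infty$. So it is
local to some $v$. If $v$ has started, this contradicts the condition on the limit of $\eta_v$. Otherwise $\rt\in\en(P_v)$ and $b_v$ is open in $N_\infty$. Each member of
$W$ is touched in $N_\infty$, since its initial $\rt$-event does not remain enabled. So $v$ could be added to $W$, contradicting maximality. Hence $\en(N_\infty)=\emptyset$.

Now suppose $\xi$ is Zeno. Then $\eta$ has finitely many $\rt$-events. In case (iii) of Lemma~\ref{lem:burst}, $\eta$ is infinite, and $N_\infty$ is idle by
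Lemma~\ref{lem:compare} for $M$ and $M_e$. So $\eta$ is complete.

Otherwise $N_\infty^v$ refuses $Z_v$ for each started slot $v$, by Definition~\ref{df:cft}(b) or because its closing prelude has been run. As in Step~4, $N_\infty$ covers
$M_\infty$, and each other slot $v$ with an open branch refuses $\rf(Q_v)$. So $N_\infty$ is idle by Lemma~\ref{lem:compare}. If $\eta$ is infinite, it is complete.

If $\eta$ is finite, then $\xi$ has finitely many global events and touches finitely many slots. So it touches some slot $v$ infinitely often, and $v$ has the closing
letter $Z_v^\bot$. Append the rest of that segment to $\eta$. By Lemma~\ref{lem:compare}, its $\rt$-events occur in idle states and the new limit is idle. The result is a
complete Zeno execution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:replace}(2)]
I follow the same construction until a timelock becomes available. Call a slot $v$ \emph{fragile} if $Q_v$ is stable and $\rf(Q_v)^\bot\in\CFT(P_v)$.
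Definition~\ref{df:rooted} gives three facts.
\begin{itemize}
\item If $Q_v$ is unstable, so is $P_v$.
\item If $Q_v$ is stable and $v$ is not fragile, then $P_v$ is stable and $\CFT^\rt(P_v)_\bot\supseteq\CFT^\rt(Q_v)$.
\item If both are stable, then $P_v$ refuses $\rf(Q_v)$, because it realises $\rf(Q_v)$ or $\rf(Q_v)^\bot$.
\end{itemize}
Form the $\sigma_v$ as in Step~2, for the moment with $W=\emptyset$. Choose $\eta_v$ to realise either $\sigma_v$, as before, or a timelock $\rho X^\bot$ where $\rho X$ is a prefix
of $\sigma_v$. In the latter case $v$ \emph{fails} at this letter $X$. If $v$ is not fragile, let the first segment of $\eta_v$ begin with a $\rt$-event whenever that of $\xi_v$ does.

A position is \emph{critical} if it gives a letter at which a slot fails, or if it is a pause at which an untouched fragile slot has an open branch. Before the first critical
position, Steps~3 and~4 apply unchanged. In particular, a slot that starts there with a $\rt$-event is not fragile, since its branch was open at the preceding pause.

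One further device is needed. Let $M$ be the state at a pause, or the limit of a Zeno execution. Consider the slots $v$ that are untouched in $M$, have $b_v$ open in $M$, and
have $P_v$ unstable. Let $W(M)$ be a maximal compatible set of such slots. As $M$ is idle, they are fragile. Give each the closing letter $\rf(Q_v)^\bot$, and let it start once the
prefix nodes on its branch have been touched. Its prelude is not empty. By maximality, once these preludes have been run, every unstarted slot $v$ with an open branch has $P_v$
stable, and so refuses $\rf(Q_v)$, as Lemma~\ref{lem:compare} requires.

\medskip\noindent\emph{There is no critical position.}
Suppose $\xi$ is not Zeno. Then no untouched slot with a branch open in $M_\infty$ is fragile, since that branch is open at all late pauses. Such a slot $v$ has no timelock
$X\cdots XX^\bot$ with $X=\rf(Q_v)$, for merging segments would give $X^\bot$. Hence $XX\cdots\in\CFT(P_v)$. So $W$ can be added as in Step~1, and the proof of part~(1) applies.

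If $\xi$ is Zeno, add $W(M_\infty)$ and apply the proof of part~(1). This set is empty in case (iii) of Lemma~\ref{lem:burst}, since its members would make the last pause critical.
Failure at a closing letter is harmless, because only the prelude of its segment is used.

\medskip\noindent\emph{The first critical position is a $\rt$-event $e$, local to $v$.}
Construct $\eta$ up to $e$, let $v$ run its infinite segment for $X_e^\bot$, and stop. As in Steps~4 and~5, Lemma~\ref{lem:compare} for $M$ and $M_e$ shows that this is a complete
Zeno execution.

\medskip\noindent\emph{The first critical position is a pause, with state $M$.}
Construct $\eta$ up to this pause, regard the letters it gives as closing letters, and add $W(M)$. Run all their preludes, interleaved fairly. As in Step~4 the limit covers $M$, so it
is idle by Lemma~\ref{lem:compare}. If the path is infinite, it is a complete Zeno execution.

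If the path is finite, append the rest of the segment of a slot that fails at this pause or belongs to $W(M)$. If there is no such slot, then some untouched fragile slot $v$ has an
open branch and $P_v$ stable. Its branch is also open in the current state, since no node of $\C$ outside $M$ has been touched. In that case append a path of $P_v$ that realises
$\rf(Q_v)^\bot$. Either way, Lemma~\ref{lem:compare} shows that the result is a complete Zeno execution.

\medskip
In all cases the global frames of $\eta$ form an initial part of those of $\xi$. So the trace of $\eta$ is a prefix of the trace of $\xi$.
\end{proof}

\end{document}
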